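\documentclass{article}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Hn}{\mathcal{H}^n}
\newcommand{\cB}{\overline{B}}

\title{Tangents and dimension of Busemann concave spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study Busemann concave spaces, a class of non-negatively curved metric spaces that contains both Alexandrov spaces and strictly convex normed spaces. We show that if such a space has finite Hausdorff dimension $n$, then $n$ is an integer, $n$-dimensional Hausdorff measure is positive and finite on balls, and the space is $n$-rectifiable. Away from a set of dimension at most $n-1$, the space is a topological manifold and its tangents are normed spaces. Earlier results assumed either the non-triviality of the measure or a semiconcavity property of the distance. Our proof needs neither, and it applies to a larger class that is closed under Gromov-Hausdorff limits.
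\end{abstract}

\section{Introduction}

In 1992, Burago, Gromov, and Perelman \cite{BGP92} showed that a lower curvature bound in the sense of Alexandrov forces a finite-dimensional space to be very regular. Its Hausdorff dimension is an integer, its Hausdorff measure is non-trivial, and most of it is a manifold. Their theory rests on angles, and it excludes every normed space that is not Euclidean.

Busemann's approach to curvature compares lengths only. A space is non-negatively curved in this sense, or \textit{Busemann concave}, if two geodesics issuing from one point never spread faster than linearly. Kell \cite{Ke19} studied these spaces systematically. Assuming that some Hausdorff measure is non-trivial, he proved that it is doubling and has the measure contraction property, and that almost every tangent is a Carnot group. This left open whether a finite-dimensional Busemann concave space must carry such a measure, whether its dimension must be an integer, and whether its typical tangent is a normed space.

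There has been recent progress under additional hypotheses. Han and Yin \cite{HY25} answered these questions, and proved rectifiability, for spaces whose squared distance functions are both uniformly semiconcave (``$S$-concave'') and locally semiconvex. In \cite{HY26} they removed the semiconvexity. The remaining hypothesis, $S$-concavity, is a form of uniform smoothness, and it already fails for the plane with the $\ell^p$ norm, $1<p<2$. In another direction, Li \cite{Li26}, improving on \cite{MMR25}, proved that non-collapsed spaces with the measure contraction property are rectifiable. This applies to a Busemann concave space once its Hausdorff measure is known to be non-trivial.

Our main result answers the questions with no additional hypothesis.

\begin{thm}\label{main}
Let $X$ be a Busemann concave space with more than one point and finite Hausdorff dimension $n$. Then the following hold.
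\begin{enumerate}[\normalfont (i)]
\item\label{m1} The number $n$ is an integer, $X$ is proper, and $0<\Hn(\cB(x,r))\leq (2r)^n$ for all $x\in X$ and $r>0$.
\item\label{m2} $X$ is the image of a closed subset of an $n$-dimensional normed space under a $1$-Lipschitz map. In particular, $X$ is $n$-rectifiable.
\item\label{m3} $X$ has a unique tangent at every point. Outside a set of Hausdorff dimension at most $n-1$, this tangent is an $n$-dimensional normed space.
\item\label{m4} There is a closed set of Hausdorff dimension at most $n-1$ whose complement is a topological $n$-manifold. In particular, the topological dimension of $X$ is $n$.
\end{enumerate}
\end{thm}

Together with Kell's work, this has the following consequence.

\begin{cor}\label{mcp}
If $X$ is as in Theorem \ref{main}, then $(X,d,\Hn)$ satisfies the measure contraction property $\mathsf{MCP}(0,n)$.
\end{cor}

\begin{rmk}
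A half-space shows that the bound $n-1$ in (\ref{m3}) and (\ref{m4}) cannot be improved.
\end{rmk}

Busemann concavity does not pass to limits, since strictly convex norms can converge to $\ell^\infty$. We will work throughout with the weaker notion of $\omega$-concavity (Definition \ref{omega}). It passes to limits, and it also allows negative lower curvature bounds.

\begin{thm}\label{general}
Let $X$ be an $\omega$-concave space with more than one point and finite Hausdorff dimension $n$. Then $n$ is an integer, $X$ is proper and $n$-rectifiable, and
\begin{equation}\label{bishop}
0<\Hn(\cB(x,r))\leq (1-\omega(2r))^{-n}(2r)^n \quad\text{whenever } \omega(2r)<1.
\end{equation}
Conclusions (\ref{m3}) and (\ref{m4}) of Theorem \ref{main} hold. If $\omega\equiv0$, then so does (\ref{m2}).
\end{thm}

Theorem \ref{main} is a special case of Theorem \ref{general}.

\subsection{Notation and definitions}

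Open and closed balls are written $B(x,r)$ and $\cB(x,r)$, and $X/r$ is the space $X$ with its metric divided by $r$. Convergence of pointed spaces means pointed Gromov-Hausdorff convergence. A \textit{tangent} of $X$ at $x$ is a complete limit of $(X/r_j,x)$, where $r_j\to0$.

A set is \textit{$\epsilon$-separated} if its distinct points are at distance at least $\epsilon$. We write $P(A,\epsilon)$ for the supremum of the cardinalities of the $\epsilon$-separated subsets of $A$.

The outer measure $\Hn$ is defined by means of the sums $\sum(\diam E_i)^n$, with no normalizing factor. A ball of radius $r$ in an $n$-dimensional normed space then has measure $(2r)^n$, by the isodiametric inequality (see \cite{Ki94}). A space is \textit{$n$-rectifiable} if, up to an $\Hn$-null set, it is covered by countably many Lipschitz images of subsets of $\R^n$.

Geodesics are minimizing, defined on $[0,1]$, and of constant speed.

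\begin{definition}[\cite{Ke19}]
A complete geodesic space is \textit{Busemann concave} if, for any two geodesics $\gamma,\gamma'$ with $\gamma(0)=\gamma'(0)$, the function $t\mapsto d(\gamma(t),\gamma'(t))/t$ is non-increasing on $(0,1]$.
\end{definition}

\begin{definition}\label{omega}
Let $\omega\colon(0,\infty)\to[0,1]$ be non-decreasing, with $\omega(R)\to0$ as $R\to0$. A complete metric space $X$ is \textit{$\omega$-concave} if for each $p\in X$ there are maps $c^p_t\colon X\to X$, $t\in[0,1]$, such that $t\mapsto c^p_t(y)$ is a geodesic from $p$ to $y$ for every $y$, and
\begin{equation}\label{hom}
d(c^p_t(y),c^p_t(z))\geq(1-\omega(R))\,t\,d(y,z)\quad\text{for all } R>0 \text{ and } y,z\in B(p,R).
\end{equation}
We call $c^p_t$ the \textit{homothety} with center $p$ and ratio $t$.
\end{definition}

Homotheties need not be continuous, and no compatibility between different centers is required. Busemann concave spaces are $0$-concave, as are all Banach spaces. By the comparison inequality, an Alexandrov space of curvature at least $\kappa$ is $\omega$-concave with $\omega$ depending only on $\kappa$.

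A map is \textit{non-contracting} if it does not decrease distances. An \textit{expansion} of pointed spaces $(Y,y)\to(Y',y')$ is a non-contracting map $f$ with $d(f(a),y')=d(a,y)$ for all $a\in Y$.

\subsection{Outline of the proof of Theorem \ref{general}}

We follow the strategy that G.~C.~David \cite{Da15} used for Lipschitz differentiability spaces. It has two steps. First, a property that a tangent enjoys at its base point is transferred to all of its points by moving the base point, an idea going back to Preiss \cite{Pr87} and Le Donne \cite{LD11}. Second, one travels successively along $n$ independent families of lines, and in this way covers a ball in $\R^n$.

For us, the property at the base point is that homotheties are exact similarities. In Section \ref{moving} we move the base point with the help of a monotone quantity, and we conclude that the tangents at a dense set of points are normed spaces. In Section \ref{positive} we take the second step, using as lines the geodesics that issue from $n$ fixed points. This has to be done in $X$ itself, because a lower bound for the measure of a tangent says nothing about the measure of $X$. In $X$ the lines can be followed outward only from most points, and there is as yet no measure to give meaning to ``most''. We count separated sets instead. The outcome is that $\Hn(X)>0$.

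Section \ref{strata} deduces the statements about dimension and tangents, and Section \ref{manifold} constructs the manifold part. Section \ref{corollaries} contains some further consequences.

\begin{rmk}
The strainer maps of \cite{HY25} give bi-Lipschitz charts under the hypotheses of that paper. Our charts are only topological, and we do not know whether bi-Lipschitz charts exist in general.
\end{rmk}

\section{Gromov-Hausdorff convergence of homotheties}\label{conv}

Until the end of Section \ref{manifold}, $X$ is an $\omega$-concave space with more than one point and finite Hausdorff dimension $D$. We fix $R_0>0$ with $\omega(4R_0)\leq1/2$.

The first lemma adapts an argument of Falconer \cite{Fa89} for quasi-self-similar sets.

\begin{lemma}\label{packing}
If $p\in X$, $R\leq R_0$, and $0<\epsilon\leq1$, then $P(\cB(p,R),\epsilon R)\leq(32/\epsilon)^D$.
\end{lemma}
\begin{proof}
Suppose that $\cB(p,R)$ contains an $\epsilon R$-separated set of $N$ points, and put $q=\epsilon/32$. If $x\in\cB(p,R)$ and $r\leq R$, the homothety with center $x$ and ratio $r/(4R)$ carries this set to a $4qr$-separated subset of $\cB(x,r/2)$. Hence $\cB(x,r)$ contains $N$ closed balls of radius $qr$ at mutual distance at least $2qr$.

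Starting from $\cB(p,R)$ and iterating, we obtain a Cantor set in the complete space $X$. Its $k$th generation consists of $N^k$ balls at mutual distance at least $2q^kR$. Giving each of them mass $N^{-k}$, we see from the mass distribution principle that $D\geq\log N/\log(1/q)$.
\end{proof}

Thus $X$ is locally compact. Being complete and geodesic, it is proper.

We will take limits of discontinuous maps as follows. Suppose that $(X_j,x_j)\to(Y,y)$ and $(X'_j,x'_j)\to(Y',y')$, with all spaces proper, and that $f_j\colon X_j\to X'_j$ take bounded sequences to bounded sequences. For each $a\in Y$ choose $a_j\in X_j$ converging to $a$, and let $f(a)$ be the limit of $f_j(a_j)$ along a fixed non-principal ultrafilter. We call $f$ \textit{a limit} of the maps $f_j$. Non-strict inequalities between distances pass from $f_j$ to $f$, and we are free to prescribe the sequence $a_j$ for any given point $a$.

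In particular, limits of homotheties are homotheties. By Lemma \ref{packing} and Gromov's compactness theorem, every sequence $(X/r_j,y_j)$ with $r_j\to0$ therefore has a subsequence converging to a proper $0$-concave space. The limit satisfies the bound of Lemma \ref{packing} for all $R$, so its Hausdorff dimension is at most $D$.

The next lemma says that a normed space cannot be expanded into another of the same dimension.

\begin{lemma}\label{rigid}
Let $Y$ be a proper metric space in which every ball of radius $r$ has $\Hn$-measure $(2r)^n$, and let $V$ be an $n$-dimensional normed space. Then every expansion $f\colon(Y,y)\to(V,0)$ is an isometry onto $V$.
\end{lemma}
\begin{proof}
The inverse of $f$ extends to a $1$-Lipschitz surjection $g\colon E\to Y$, where $E$ is the closure of $f(Y)$, and $d(y,g(w))=\|w\|$. For every Borel set $A\subseteq Y$ we have
$$\Hn(A)\leq\Hn(g^{-1}(A)).$$
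If $A=\cB(y,R)$, the left side is $(2R)^n$, while $g^{-1}(A)=E\cap\cB(0,R)$. So equality holds for these balls, and $E=V$ since $E$ is closed. Applying the inequality to complements in such balls, we get equality for every bounded Borel set.

For $w\in V$, the open set $g^{-1}(B(g(w),r))$ contains $B(w,r)$ and has the same measure. It is therefore contained in $\cB(w,r)$. As $r$ is arbitrary, $g$ is an isometry.
\end{proof}

\begin{cor}\label{affine}
Suppose that $r_j\to0$ and that $(X/r_j,y_j)$ converges to a normed space $(V,0)$. If $p_j\to p$, $a_j\to a$, and $t_j\to t\in(0,1]$, then $c^{p_j}_{t_j}(a_j)\to p+t(a-p)$.
\end{cor}
\begin{proof}
We may assume that $p=0$, and that $a\neq0$ and $t<1$, the other cases being trivial. Let $c$ be a limit of the homotheties, formed using the sequences $p_j$ and $a_j$. Then $A=c/t$ is an expansion of $(V,0)$. By Lemma \ref{rigid} and the Mazur-Ulam theorem, it is a linear isometry.

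We also have $\|v-tAv\|=(1-t)\|v\|$. So each unit vector can be written as $v=tAv+(1-t)u$ with $\|Av\|=\|u\|=1$. If $v$ is an extreme point of the unit ball, this forces $Av=v$. The extreme points span $V$, so $A$ is the identity. This holds for every ultrafilter, which gives the convergence.
\end{proof}

\section{Moving the base points of tangents}\label{moving}

Since no measure is available, we need a substitute for the volume ratio. For a finite metric space $F$ and a compact metric space $A$, let
$$\delta_F(A)=\min_{f\colon F\to A}\ \max_{a,b\in F}\big(d_F(a,b)-d_A(f(a),f(b))\big)\geq0.$$
Enumerate the finite metric spaces with rational distances as $F_1,F_2,\dots$, and set
$$\Phi(A)=\sum_{i\geq1}2^{-i}e^{-\delta_{F_i}(A)}\in(0,1].$$
Each $\delta_F$, and hence $\Phi$, is $2$-Lipschitz for the Gromov-Hausdorff distance.

\begin{lemma}\label{strict}
Let $f\colon A\to A'$ be a non-contracting map of compact metric spaces. Then $\Phi(A)\leq\Phi(A')$. If equality holds, then $f$ is an isometry onto $A'$.
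\end{lemma}
\begin{proof}
Clearly $\delta_F(A)\geq\delta_F(A')$ for all $F$. If $\Phi(A)=\Phi(A')$, then equality holds for each $F_i$, and so for all $F$ by approximation. Thus every finite subset of $A'$ has a non-contracting map into $A$. By Tychonoff's theorem there is a non-contracting map $g\colon A'\to A$. A non-contracting self-map of a compact metric space is a surjective isometry (\cite{BBI01}, Section 1.6). Applying this to $g\circ f$ and $f\circ g$ finishes the proof.
\end{proof}

Put $\Phi_X(x,r)=\Phi(\cB(x,r)/r)$. Closed balls converge when pointed geodesic spaces converge, so this quantity passes to limits and is continuous in $x$. The homothety $c^x_t$ maps $\cB(x,r)/r$ into $\cB(x,tr)/(tr)$ and decreases distances by at most $2\omega(2r)$. Therefore
\begin{equation}\label{mono}
\Phi_X(x,tr)\geq\Phi_X(x,r)-2\omega(2r)\quad\text{for } 0<t\leq1.
\end{equation}
It follows that the limit
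$$\Phi_X(x)=\lim_{r\to0}\Phi_X(x,r)=\sup_{r>0}\big(\Phi_X(x,r)-2\omega(2r)\big)$$
exists and is a lower semicontinuous function of $x$.

If $(T,o)$ is a tangent at $x$, then $\Phi_T(o,R)=\Phi_X(x)$ for all $R>0$. Let $(T',o')$ be another tangent at $x$. After passing to subsequences, the scales defining the two tangents satisfy $r'_j\leq r_j$. A limit of the homotheties of ratio $r'_j/r_j$ is an expansion $(T,o)\to(T',o')$. By Lemma \ref{strict}, applied to each ball about $o$, it is a surjective isometry. So the tangent at $x$ is unique, as was known to Kell \cite{Ke19} for doubling Busemann concave spaces. We denote it by $(T_x,o)$.

Write $T=T_x$. For $y\in T$, the function $\Phi_T(y,R)$ is non-increasing in $R$. As $R\to\infty$ it tends to $\Phi_X(x)$, because it differs from $\Phi_T(o,R)$ by at most $2d(o,y)/R$. Hence $\Phi_T(y)\geq\Phi_X(x)$ for all $y$. The \textit{spine} of $T$ is the closed set
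$$L_x=\{y\in T:\Phi_T(y)=\Phi_X(x)\},$$
which contains $o$. It consists of the points that can serve as the base point in place of $o$.

\begin{prop}\label{spine}
For every $x\in X$, the spine $L_x$ is isometric to a finite-dimensional normed space, possibly of dimension zero.
\end{prop}
\begin{proof}
Let $y\in L=L_x$. Then $\Phi_T(y,R)$ is constant in $R$. By Lemma \ref{strict}, each homothety $c^y_t$ of $T$ with $t>0$ is a surjective similarity of ratio $t$. Such a similarity preserves the function $\Phi_T(\cdot)$, so it maps $L$ onto $L$.

Assume that $L$ is not a point. We have shown that it is proper, geodesic, and self-similar. For $y,z\in L$, the isometry $c^y_t\circ(c^z_t)^{-1}$ of $L$ takes $z$ to $c^y_t(z)$, which tends to $y$ as $t\to0$. The isometry group of a proper space has closed orbits, so $L$ is isometrically homogeneous. By a theorem of Le Donne \cite{LD15}, a locally compact, geodesic, homogeneous, self-similar metric space is a sub-Finsler Carnot group. Let $m$ be the step of $L$ and $e$ its identity. We must show that $m=1$.

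Isometries of a sub-Finsler Carnot group that fix the identity are automorphisms \cite{LO16}. Hence $c=c^e_t$ is an automorphism, and it preserves the last layer of $L$. That layer is a central vector subgroup, on which $d(v,w)^m$ is comparable to a Euclidean distance $|v-w|$. For $v\neq e$ in the last layer and $0<t<1$, we have $d(c^kv,c^{k+1}v)=(1-t)t^kd(e,v)$ and $c^kv\to e$. Therefore
$$|v|\leq\sum_{k\geq0}|c^kv-c^{k+1}v|\leq C\,\frac{(1-t)^m}{1-t^m}\,|v|,$$
with $C$ independent of $t$. If $m\geq2$, this fails for $t$ close to $1$.
\end{proof}

\begin{lemma}\label{tospine}
Suppose that $(X/r_j,x)\to(T_x,o)$, that $y_j\to y\in T_x$, and that $\limsup_j\Phi_X(y_j)\leq\Phi_X(x)$. Then $y\in L_x$.
\end{lemma}
\begin{proof}
By (\ref{mono}), for every $R>0$,
$$\Phi_{T_x}(y,R)=\lim_j\Phi_X(y_j,Rr_j)\leq\limsup_j\Phi_X(y_j)\leq\Phi_X(x).$$
Now let $R\to0$.
\end{proof}

We call $x$ \textit{regular} if $T_x$ is isometric to a normed space.

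\begin{cor}\label{dense}
Regular points are dense in $X$.
\end{cor}
\begin{proof}
A bounded lower semicontinuous function on a complete metric space is continuous at a dense set of points. If $\Phi_X(\cdot)$ is continuous at $x$, then $L_x=T_x$ by Lemma \ref{tospine}, and Proposition \ref{spine} applies.
\end{proof}

\section{Obtaining positive measure}\label{positive}

This section contains the main step of the proof.

\begin{prop}\label{pos}
Let $x$ be a regular point, with tangent $V$ of dimension $n$. Then every ball centered at $x$ has positive $\Hn$-measure.
\end{prop}
\begin{proof}
We have $n\geq1$, since $X$ is geodesic and is not a point. Fix a basis $e_1,\dots,e_n$ of $V$. Fix $M$ so large that the vectors $w-Me_1,\dots,w-Me_n$ are linearly independent whenever $\|w\|\leq2$. For such $w$, the affine maps
$$\Lambda_w\colon\R^n\to V,\qquad\Lambda_w(s)=w+\sum_{i=1}^ns_i(w-Me_i)$$
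are uniformly bi-Lipschitz. Let $\eta>0$ be small. Constants $C$ and $c$ below depend only on $V$, the basis, $M$, and $D$. In particular, they do not depend on $\eta$.

\medskip
\noindent\textit{Step 1: Choice of scale.} We replace $X$ by $X/r$, where $r$ is sufficiently small depending on $\eta$, and write $B=\cB(x,1)$. We claim that there are points $p_1,\dots,p_n\in B(x,C)$ and a $C$-Lipschitz map $\phi\colon X\to V$ with the following properties.
\begin{enumerate}[(a)]
\item On $\cB(x,2)$, the homotheties centered at $x,p_1,\dots,p_n$ satisfy (\ref{hom}) with the factor $1-\eta$.
\item $\|\phi(y)\|\leq d(x,y)+\eta^2$ for $y\in\cB(x,2)$.
\item For $y\in\cB(x,2)$ and $0\leq\sigma\leq1/2$,
$$\big\|\phi(c^{p_i}_{1-\sigma}(y))-\phi(y)-\sigma(Me_i-\phi(y))\big\|\leq\eta^2.$$
\end{enumerate}
To see this, take Gromov-Hausdorff approximations from a large ball of $X/r$ to $V$, with errors tending to $0$ as $r\to0$. Restrict them to nets whose mesh tends to $0$ more slowly. The restrictions are $2$-Lipschitz, and we extend them coordinatewise to $C$-Lipschitz maps $\phi$. These maps are still approximations with errors tending to $0$. Choose $p_i$ converging to $Me_i$. Then (a) and (b) hold for small $r$, and so does (c), by Corollary \ref{affine} and compactness.

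Let $Q=[0,\eta]^n$. For $s\in Q$, define
$$f_s=c^{p_n}_{1-s_n}\circ\dots\circ c^{p_1}_{1-s_1}.$$
Each factor moves points of $\cB(x,2)$ by at most $C\eta$, so $f_s(B)\subseteq\cB(x,1+C\eta)$. By (a) and the triangle inequality, for $y,y'\in\cB(x,2)$,
$$d(c^{p_i}_t(y),c^{p_i}_{t'}(y'))\geq(1-\eta)t\,d(y,y')-C|t-t'|.$$
Applying this $n$ times gives
\begin{equation}\label{colip}
d(f_s(y),f_{s'}(y'))\geq(1-C\eta)\,d(y,y')-C|s-s'|\quad\text{for } y,y'\in B.
\end{equation}
Likewise, applying (c) $n$ times gives
\begin{equation}\label{nearaffine}
\big\|\phi(y)-\Lambda_{\phi(f_s(y))}(s)\big\|\leq C\eta^2\quad\text{for } y\in B.
\end{equation}

\medskip
\noindent\textit{Step 2: Some point is nearly attained by most of the maps $f_s$.} Using a homothety centered at $x$, we find $\lambda\in(0,1)$, with $1-\lambda\leq C\eta$, such that
\begin{equation}\label{shrink}
P\big(\cB(x,1+C\eta),(1-C\eta)\epsilon\big)\leq P(B,\lambda\epsilon)\quad\text{for all }\epsilon>0.
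\end{equation}
There are arbitrarily small $\epsilon$ for which
\begin{equation}\label{goodscale}
P(B,\lambda\epsilon)\leq\lambda^{-D-1}P(B,\epsilon).
\end{equation}
Otherwise we would have $P(B,\lambda^k\epsilon_0)\geq\lambda^{-k(D+1)}$ for some $\epsilon_0$ and all $k$, contrary to Lemma \ref{packing}.

Fix such an $\epsilon$, and let $S\subseteq B$ be $\epsilon$-separated with $\#S=P(B,\epsilon)$. For $s\in Q$, put
$$S_s=\{z\in S:\dist(z,f_s(S))\geq\epsilon\}.$$
By (\ref{colip}), $S_s\cup f_s(S)$ is a $(1-C\eta)\epsilon$-separated subset of $\cB(x,1+C\eta)$, with $\#S_s+\#S$ elements. So (\ref{shrink}) and (\ref{goodscale}) give
$$\#S_s\leq(\lambda^{-D-1}-1)\,\#S\leq C\eta\,\#S.$$

Now average over $s$ in the grid $G_\epsilon=Q\cap\epsilon\mathbb{Z}^n$. We obtain a point $z_\epsilon\in S$ such that the set $A_\epsilon=\{s\in G_\epsilon:z_\epsilon\notin S_s\}$ satisfies
$$\#A_\epsilon\geq(1-C\eta)\,\#G_\epsilon.$$
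For $s\in A_\epsilon$, choose $\Psi_\epsilon(s)\in S$ with $d(f_s(\Psi_\epsilon(s)),z_\epsilon)<\epsilon$. By (\ref{colip}) and (\ref{nearaffine}),
$$d(\Psi_\epsilon(s),\Psi_\epsilon(s'))\leq C(|s-s'|+\epsilon),\qquad\|\phi(\Psi_\epsilon(s))-\Lambda_{\phi(z_\epsilon)}(s)\|\leq C(\eta^2+\epsilon).$$

\medskip
\noindent\textit{Step 3: Covering a ball.} Let $\epsilon\to0$ along a sequence satisfying (\ref{goodscale}). After passing to a subsequence, $\phi(z_\epsilon)$ tends to some $w$ with $\|w\|\leq2$, and the graphs of $\Psi_\epsilon$ converge in the Hausdorff metric on compact subsets of $Q\times B$. The limit is the graph of a $C$-Lipschitz map $\Psi\colon A\to B$ on a compact set $A\subseteq Q$, and
$$\|\phi\circ\Psi-\Lambda_w\|\leq C\eta^2\quad\text{on } A.$$
Every neighborhood of $A$ eventually contains the $\epsilon$-cubes centered at the points of $A_\epsilon$. Hence $Q\setminus A$ has Lebesgue measure at most $C\eta^{n+1}$.

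Extend $\phi\circ\Psi$ to a $C$-Lipschitz map $g\colon Q\to V$. Every point of $Q$ is within $C\eta^{1+1/n}$ of $A$, so $\|g-\Lambda_w\|\leq C\eta^{1+1/n}$ on all of $Q$. If $\eta$ is small, Brouwer's fixed point theorem shows that $g(Q)$ contains $\Lambda_w([\eta/4,3\eta/4]^n)$. Therefore
$$\Hn(\phi(B))\geq\Hn(g(A))\geq\Hn(g(Q))-\Hn(g(Q\setminus A))\geq c\eta^n-C\eta^{n+1}.$$
This is positive for small $\eta$. Since $\phi$ is Lipschitz, $\Hn(B)>0$. As the scale $r$ in Step 1 can be arbitrarily small, the proposition follows.
\end{proof}

\section{Dimension and singular strata}\label{strata}

We now prove all of Theorem \ref{general} except for the statement about manifolds.

\subsection{Dimension and rectifiability}

Let $x$ be regular, with tangent $V$ of dimension $n$. A limit of the maps $c^x_{r_j}\colon X\to X/r_j$, where $r_j\to0$, is a map $\ell_x\colon X\to V$ such that
\begin{equation}\label{log}
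\|\ell_x(y)\|=d(x,y),\qquad\|\ell_x(y)-\ell_x(z)\|\geq(1-\omega(R))\,d(y,z)\quad\text{for } y,z\in B(x,R).
\end{equation}
Thus $B(x,4R_0)$ is a Lipschitz image of a bounded subset of $V$, and it has finite $\Hn$-measure. By Proposition \ref{pos}, two regular points at distance less than $4R_0$ then have tangents of the same dimension. Regular points are dense and $X$ is geodesic, so $n$ is the same at all of them.

Countably many of the balls $B(x,4R_0)$ with $x$ regular cover $X$. Hence $X$ is $n$-rectifiable and $D=n$. Every ball has positive measure, by Proposition \ref{pos} and Corollary \ref{dense}. The upper bound in (\ref{bishop}) follows from (\ref{log}), on approximating the center of the ball by regular points. If $\omega\equiv0$, then $\ell_x^{-1}$ extends to a $1$-Lipschitz map from the closure of $\ell_x(X)$ onto $X$, which is conclusion (\ref{m2}).

For later use, we note that the homothety with center $z$ and ratio $r/(2R_0)$ gives
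\begin{equation}\label{lower}
\Hn(\cB(z,r))\geq\Big(\frac{r}{4R_0}\Big)^n\Hn(\cB(x,R_0))\quad\text{for } x\in X,\ z\in\cB(x,R_0),\ r\leq R_0.
\end{equation}

\subsection{The size of the singular set}

Let $\Sigma_k=\{x\in X:\dim L_x\leq k\}$. The following is the dimension reduction argument of Federer and Almgren (see \cite{Wh97}), with $\Phi$ in place of the density.

\begin{prop}\label{sigma}
The Hausdorff dimension of $\Sigma_k$ is at most $k$.
\end{prop}
\begin{proof}
Fix $\delta\in(0,1/4)$ and $x\in\Sigma_k$. We claim that there is $\eta(x)>0$ such that, for all $r\leq\eta(x)$, the set
$$\{y\in\cB(x,r):\Phi_X(y)\leq\Phi_X(x)+\eta(x)\}$$
can be covered by at most $(5/\delta)^k$ balls of radius $\delta r$. Suppose that this fails for sequences $r_j\leq\eta_j\to0$. By Lemma \ref{tospine}, the corresponding subsets of $X/r_j$ accumulate only in $L_x\cap\cB(o,1)$. By Proposition \ref{spine}, that set can be covered by at most $(5/\delta)^k$ balls of radius $\delta/2$. This is a contradiction for large $j$.

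Write $\Sigma_k$ as a countable union of sets $E$, for each of which there is an integer $m$ such that $\eta(\cdot)\geq1/m$ on $E$, while $\diam E$ and the oscillation of $\Phi_X(\cdot)$ on $E$ are at most $1/m$. If $x\in E$ and $r\leq1/m$, then $E\cap\cB(x,r)$ is covered by at most $(5/\delta)^k$ balls of radius $2\delta r$ centered in $E$. By iteration, $E$ has Hausdorff dimension at most $k\log(5/\delta)/\log(1/(2\delta))$. The same bound holds for $\Sigma_k$, and we let $\delta\to0$.
\end{proof}

To obtain conclusion (\ref{m3}), it remains to show that every $x\notin\Sigma_{n-1}$ is regular. The tangent $T_x$ is $0$-concave and has Hausdorff dimension at most $n$. It contains the normed space $L_x$, of dimension at least $n$. So both have dimension exactly $n$, and (\ref{bishop}) applies to $T_x$. It gives
$$\Hn(\cB(o,r))\leq(2r)^n=\Hn(L_x\cap\cB(o,r)).$$
Thus the open set $T_x\setminus L_x$ has measure zero. Balls in $T_x$ have positive measure, so $T_x=L_x$.

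\section{Manifold points}\label{manifold}

In this section we show that every regular point has a neighborhood homeomorphic to an open subset of $\R^n$. The set of points with such a neighborhood is open, so conclusion (\ref{m4}) will follow from (\ref{m3}). For the last sentence of (\ref{m4}), recall that topological dimension never exceeds Hausdorff dimension.

Fix a regular point $x$ with tangent $V$. We first show that the base point can be moved arbitrarily near $x$, even by distances much larger than the scale.

\begin{lemma}\label{flat}
If $y_j\to x$ and $r_j\to0$, then $(X/r_j,y_j)\to(V,0)$. Along a subsequence, the Hausdorff measures of the spaces $X/r_j$ converge weakly to $\theta\Hn$, for some constant $\theta>0$.
\end{lemma}
\begin{proof}
Moving $y_j$ by $o(r_j)$, we may assume that each $y_j$ is regular. Pass to a subsequence along which $(X/r_j,y_j)$ converges to some $(Y,y)$, and the $n$-dimensional normed spaces $T_{y_j}$ converge to a normed space $V'$. By (\ref{log}), a limit of the rescaled maps $\ell_{y_j}$ is an expansion $(Y,y)\to(V',0)$.

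Put $s_j=(r_j+d(x,y_j))^{1/2}$. Then $(X/s_j,y_j)\to(V,0)$, and a limit of the homotheties with center $y_j$ and ratio $r_j/s_j$ is an expansion $(V,0)\to(Y,y)$. By Lemma \ref{rigid}, the composition $V\to Y\to V'$ is a surjective isometry. Both maps are non-contracting, so both are surjective isometries. This proves the first statement.

By (\ref{bishop}) and (\ref{lower}), a subsequence of the measures converges to a non-zero Radon measure $\mu$ on $V$. Let $h$ be an affine homothety of $V$ of ratio $t\in(0,1)$, and let $K\subset V$ be compact. Let $K_j$ be the set of points of $X/r_j$ that lie within $\sigma$ of $K$, in a space realizing the convergence. By Corollary \ref{affine}, homotheties of $X/r_j$ with suitable centers eventually map $K_j$ to within $2\sigma$ of $h(K)$. By (\ref{hom}), they multiply outer measure by at least $t^n-o(1)$. Letting $j\to\infty$ and then $\sigma\to0$, we obtain $\mu(h(K))\geq t^n\mu(K)$.

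Every translation is a limit of such maps $h$ with $t\to1$. Hence $\mu(K+v)\geq\mu(K)$ for all $K$ and $v$, and $\mu$ is a Haar measure.
\end{proof}

We will use the metric version of Reifenberg's theorem, in its local form.

\begin{thm}[\cite{CC97}, Appendix 1]\label{reif}
For each $n$ there is $\delta_n>0$ with the following property. Let $Z$ be a complete metric space and $z_0\in Z$. Suppose that, for all $z$ sufficiently near $z_0$ and all sufficiently small $s$, the ball $B(z,s)$ is within Gromov-Hausdorff distance $\delta_ns$ of a Euclidean $n$-ball of radius $s$. Then $z_0$ has a neighborhood homeomorphic to an open subset of $\R^n$.
\end{thm}

This does not apply to $X$ directly, as $V$ need not be Euclidean. We therefore change the metric, by combining a snowflake embedding in the style of Assouad \cite{As83} with a limit in the style of Bourgain, Brezis, and Mironescu \cite{BBM01}. Let $\psi_r(y,z)=\max\{r-d(y,z),0\}$, and put
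$$I_X(r,y,y')=\int_X(\psi_r(y,z)-\psi_r(y',z))^2\,d\Hn(z).$$
For $1/2<\alpha<1$, define
$$\rho(y,y')^2=(2-2\alpha)\int_0^{R_0}I_X(r,y,y')\,r^{2\alpha-n-3}\,dr.$$
Define $\rho_V$ on $V$ by the same formula, with $\infty$ in place of $R_0$. Both are $L^2$ distances, so they satisfy the triangle inequality.

By (\ref{bishop}),
\begin{equation}\label{dom}
I_X(r,y,y')\leq Cr^n\min\{r,d(y,y')\}^2\quad\text{for } r\leq R_0.
\end{equation}
By (\ref{lower}), $I_X(r,y,y')\geq cr^{n+2}$ when $y\in\cB(x,R_0)$ and $r\leq\min\{R_0,d(y,y')/2\}$. It follows that $\rho$ is a metric on the compact set $Z=\cB(x,R_0)$, comparable there to $d^\alpha$.

\begin{lemma}\label{euclid}
As $\alpha\to1$, the unit ball of $(V,\rho_V)$ converges to the Euclidean unit $n$-ball in the Gromov-Hausdorff distance.
\end{lemma}
\begin{proof}
Let $u(z)=\max\{1-\|z\|,0\}$. By a change of variables and dominated convergence, as $r\to\infty$,
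$$r^{-n}I_V(r,0,v)=\int_Vr^2\big(u(z)-u(z-v/r)\big)^2\,d\Hn(z)\longrightarrow q(v):=\int_V(\partial_vu)^2\,d\Hn.$$
The convergence is uniform for $\|v\|=1$, because the square roots of these quantities are uniformly Lipschitz in $v$. The quadratic form $q$ is positive definite, since $u$ is non-zero and compactly supported.

The measure $(2-2\alpha)r^{2\alpha-3}\,dr$ is a probability measure on $[1,\infty)$, and its mass escapes to infinity as $\alpha\to1$. The range $r<1$ contributes $O(1-\alpha)$ to $\rho_V(0,v)^2$. Hence $\rho_V(0,v)^2\to q(v)$ uniformly for $\|v\|=1$. Since $\rho_V$ is translation invariant and homogeneous of degree $\alpha$, the lemma follows.
\end{proof}

Fix $\alpha$ so that the distance in Lemma \ref{euclid} is less than $\delta_n/2$. We claim that $(Z,\rho)$ satisfies the hypothesis of Theorem \ref{reif} at $x$. Suppose that it fails for $\rho$-balls with centers $y_j\to x$ and radii $s_j\to0$. Put $r_j=s_j^{1/\alpha}$, and pass to a subsequence as in Lemma \ref{flat}.

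The metric $\rho/s_j$ is given by the formula for $\rho$ in the space $X/r_j$, with $R_0/r_j$ in place of $R_0$. By Lemma \ref{flat}, (\ref{dom}), and dominated convergence, it converges to $\sqrt\theta\,\rho_V$ along every convergent sequence of pairs of points. The unit balls of $\rho/s_j$ about $y_j$ are uniformly bounded in $X/r_j$, since $\rho$ is comparable to $d^\alpha$. The balls of $\rho_V$ depend continuously on the radius, by homogeneity. So the unit balls of $\rho/s_j$ converge to the unit ball of $(V,\sqrt\theta\,\rho_V)$.

That ball is isometric, by a dilation, to the unit ball of $(V,\rho_V)$. This contradicts the choice of $\alpha$ and proves the claim. Theorem \ref{reif} now gives the required neighborhood of $x$, and the proofs of Theorems \ref{general} and \ref{main} are complete.

\section{Additional corollaries}\label{corollaries}

\subsection{Measure contraction and rigidity}

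Kell \cite{Ke19} proved that a Busemann concave space on which $\Hn$ is positive and finite on balls satisfies $\mathsf{MCP}(0,n)$ with respect to that measure. Theorem \ref{main}(\ref{m1}) verifies this hypothesis, which proves Corollary \ref{mcp}.

The upper bound on volume is asymptotically attained only by normed spaces.

\begin{cor}
Let $X$ be a $0$-concave space of Hausdorff dimension $n$, where $0<n<\infty$. If $\Hn(\cB(x,r))/(2r)^n\to1$ as $r\to\infty$ for some $x$, then $X$ is isometric to a normed space.
\end{cor}
\begin{proof}
The limit does not depend on $x$. The ratio is non-increasing in $r$ by (\ref{hom}), and it is at most $1$ by (\ref{bishop}). So every ball of radius $r$ has measure $(2r)^n$. Now apply Lemma \ref{rigid} to the map $\ell_x$ at a regular point.
\end{proof}

\subsection{Limits}

Finally, the structure described here survives collapsing, with no uniform control on the smoothness or convexity of the distance.

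\begin{cor}
Every sequence of pointed $\omega$-concave spaces of Hausdorff dimension at most $N<\infty$ has a convergent subsequence. The limit is either a point or satisfies the conclusions of Theorem \ref{general} for some integer $n\leq N$. In particular, this applies to Busemann concave spaces of dimension at most $N$.
\end{cor}
\begin{proof}
Lemma \ref{packing} bounds the packing numbers of small balls uniformly. Since the spaces are geodesic, the packing numbers of balls of any fixed radius are uniformly bounded as well, and Gromov's compactness theorem applies. The limit inherits the bound of Lemma \ref{packing} with exponent $N$ at small scales, so it has Hausdorff dimension at most $N$. It is $\omega$-concave, because limits of homotheties are homotheties.
\end{proof}

\begin{thebibliography}{99}

\bibitem{As83} P.~Assouad. Plongements lipschitziens dans $\R^n$. \textit{Bull. Soc. Math. France}, 111:429--448, 1983.

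\bibitem{BBM01} J.~Bourgain, H.~Brezis, and P.~Mironescu. Another look at Sobolev spaces. In \textit{Optimal control and partial differential equations}, pages 439--455. IOS Press, 2001.

\bibitem{BBI01} D.~Burago, Y.~Burago, and S.~Ivanov. \textit{A course in metric geometry}. American Mathematical Society, 2001.

\bibitem{BGP92} Y.~Burago, M.~Gromov, and G.~Perelman. A.~D.~Alexandrov spaces with curvature bounded below. \textit{Russian Math. Surveys}, 47(2):1--58, 1992.

\bibitem{CC97} J.~Cheeger and T.~H.~Colding. On the structure of spaces with Ricci curvature bounded below. I. \textit{J. Differential Geom.}, 46:406--480, 1997.

\bibitem{Da15} G.~C.~David. Tangents and rectifiability of Ahlfors regular Lipschitz differentiability spaces. \textit{Geom. Funct. Anal.}, 25:553--579, 2015.

\bibitem{Fa89} K.~J.~Falconer. Dimensions and measures of quasi self-similar sets. \textit{Proc. Amer. Math. Soc.}, 106:543--554, 1989.

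\bibitem{HY25} B.-X.~Han and L.~Yin. On the structure of Busemann spaces with non-negative curvature. Preprint, 2025.

\bibitem{HY26} B.-X.~Han and L.~Yin. Weak quadruple comparison and structure theory beyond Alexandrov geometry. arXiv:2606.22777, 2026.

\bibitem{Ke19} M.~Kell. Sectional curvature-type conditions on metric spaces. \textit{J. Geom. Anal.}, 29:616--655, 2019.

\bibitem{Ki94} B.~Kirchheim. Rectifiable metric spaces: local structure and regularity of the Hausdorff measure. \textit{Proc. Amer. Math. Soc.}, 121:113--123, 1994.

\bibitem{LD11} E.~Le~Donne. Metric spaces with unique tangents. \textit{Ann. Acad. Sci. Fenn. Math.}, 36:683--694, 2011.

\bibitem{LD15} E.~Le~Donne. A metric characterization of Carnot groups. \textit{Proc. Amer. Math. Soc.}, 143:845--849, 2015.

\bibitem{LO16} E.~Le~Donne and A.~Ottazzi. Isometries of Carnot groups and sub-Finsler homogeneous manifolds. \textit{J. Geom. Anal.}, 26:330--345, 2016.

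\bibitem{Li26} S.~Li. The measure contraction property and rectifiability. arXiv:2610.39083, 2026.

\bibitem{MMR25} M.~Magnabosco, A.~Mondino, and T.~Rossi. On the rectifiability of $\mathsf{CD}(K,N)$ and $\mathsf{MCP}(K,N)$ spaces with unique tangents. arXiv:2505.01151, 2025.

\bibitem{Pr87} D.~Preiss. Geometry of measures in $\R^n$: distribution, rectifiability, and densities. \textit{Ann. of Math.}, 125:537--643, 1987.

\bibitem{Wh97} B.~White. Stratification of minimal surfaces, mean curvature flows, and harmonic maps. \textit{J. Reine Angew. Math.}, 488:1--35, 1997.

\end{thebibliography}

\end{document}
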